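# Ground-state vortices of arbitrary winding number in rotating two-species superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a solitary vortex of any winding number $n$ can be the unique Gross–Pitaevskii ground state of two harmonically trapped condensates. In a large miscible mixture whose Thomas–Fermi profile consists of a disk and an annulus, coreless vortices with $n=1,2,3,\dots$ succeed one another at equally spaced rotation frequencies. We find these frequencies in closed form; they vanish as the inverse square root of the atom number. At weak coupling we also obtain empty-core vortices with arbitrarily large $n$, for both repulsive and attractive mixtures, and ground states in which both species are multiply quantized. In the repulsive weak-coupling limit, the smaller of the two winding numbers can be 0, 1, or 2, but not larger.

## I. Introduction

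A superfluid in a rotating harmonic trap normally divides its circulation among singly quantized vortices. A multiply quantized vortex (MQV) can be stabilized by changing the trap, for instance by making it steeper than harmonic [1]. In a mixture, the second species can play the same role.

Kuopanportti, Orlova, and Milošević [2] showed numerically that a harmonically trapped $^{87}$Rb–$^{41}$K condensate can have a solitary doubly quantized vortex as its ground state. The winding numbers of the two species were $\langle2,0\rangle$ for interspecies repulsion and $\langle2,1\rangle$ for attraction close to collapse. Their vortices with more quanta were surrounded by singly quantized ones. Coreless vortices with two and three quanta had also appeared in lowest-Landau-level calculations [3], and giant vortices in a minority species had been attributed to the effective potential of the majority [4]. More recently, a filled core was shown to stabilize a doubly quantized vortex in a box trap [5].

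Rigorous work has mostly addressed the bulk of the cloud. For one species in an annular trap, Aftalion, Alama, and Bronsard [6] proved that at bounded scaled rotation frequency the vorticity is pinned in the hole. Statements of this kind do not decide whether the hole contains one vortex or many. Indeed, the giant-vortex ground states of rapidly rotating anharmonic traps are not axisymmetric [7]. For two species, Aftalion, Noris, and Sourdis [8] determined the slowly rotating ground state when both clouds are disks, and left open the case of a disk and an annulus.

In this article, we determine the ground state in that case for rotation frequencies of the order of the first critical one, away from the transition points. It is a single axisymmetric vortex, and every winding number occurs. We then construct three families of empty-core ground states. To our knowledge, the last family is the first example of a solitary ground-state vortex in harmonic traps that is multiply quantized in both species. Energies are always minimized without any symmetry assumption.

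## II. Model

We use the two-dimensional model of Ref. [2] with $\hbar=1$. The rotating-frame energy is

$$E=\sum_j\int\Big[\frac{|\nabla\Psi_j|^2}{2m_j}+k_jr^2|\Psi_j|^2-\Omega\bar\Psi_jL\Psi_j\Big]+\frac12\sum_{jk}g_{jk}\int|\Psi_j|^2|\Psi_k|^2, \tag{1}$$

where $j,k\in\{1,2\}$, $L=-i\partial_\phi$, $k_j=m_j\omega_j^2/2$, and $\int|\Psi_j|^2=N_j$. We assume $g_{jj}>0$, $\Gamma=g_{12}/\sqrt{g_{11}g_{22}}>-1$, and $|\Omega|<\min_j\omega_j$.

The energy space $\Sigma=\{\psi:\nabla\psi,\,r\psi\in L^2\}$ is compactly embedded in $L^2\cap L^4$. Hence $E$ has a minimizer, and so does its restriction to each axisymmetric class $\Psi_j=f_j(r)e^{i\kappa_j\phi}$. The restricted minimizers are smooth solutions of the full Gross–Pitaevskii equations, and they can be chosen with $f_j>0$ for $r>0$.

We say that *the ground state is a solitary $\langle\kappa_1,\kappa_2\rangle$ vortex* if the unrestricted minimizer has this form and is unique up to two constant phases. Neither order parameter then vanishes away from the origin. Below, $c$ and $C$ denote positive constants, and we pass to subsequences without relabeling them.

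## III. Ground-state multiquantum vortices

### A. Coreless vortices at slow rotation

We first consider a repulsive, miscible mixture. Put $N_j=\nu_jN$, and keep $\nu_j$, $m_j$, $\omega_j$, and $g_{jk}$ fixed as $N$ grows. Assume

$$0<\Gamma<1,\qquad \Gamma\Big(\Gamma\frac{k_2}{k_1}-\sqrt{\frac{g_{22}}{g_{11}}}\Big)>\frac{\nu_1}{\nu_2}(1-\Gamma^2). \tag{2}$$

With $\Psi_j(\mathbf r)=N^{1/4}u_j(N^{-1/4}\mathbf r)$ and $w=\Omega\sqrt N$, we have $\int|u_j|^2=\nu_j$. The scaled energy $\mathcal E=E/\sqrt N$ is Eq. (1) with $(\Omega,k_j,g_{jk})$ replaced by $(w,Nk_j,Ng_{jk})$.

The terms proportional to $N$ are strictly convex in the densities. Their minimizer, the Thomas–Fermi profile, is the unique solution with $\int\rho_j=\nu_j$ of

$$g_{jj}\rho_j=(\mu_j-k_jr^2-g_{12}\rho_{3-j})_+ . \tag{3}$$

To write it down, let

$$\alpha=\frac{g_{12}k_2-g_{22}k_1}{g_{11}g_{22}-g_{12}^2},\qquad \beta=\frac{g_{11}k_2-g_{12}k_1}{g_{11}g_{22}-g_{12}^2}.$$

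Condition (2) reads $\nu_2\alpha g_{12}>\nu_1k_1$. Thus $\alpha>0$, and $g_{12}\beta=k_1+g_{11}\alpha>0$. The profile is

$$(\rho_1,\rho_2)=\begin{cases}\big(0,\ \beta\Lambda+k_2(R_1^2-r^2)/g_{22}\big),&r<R_1,\\ \big(\alpha(r^2-R_1^2),\ \beta(R_2^2-r^2)\big),&R_1<r<R_2,\\ \big(k_1(R_3^2-r^2)_+/g_{11},\ 0\big),&r>R_2,\end{cases} \tag{4}$$

where $R_2^2=R_1^2+\Lambda$, $R_3^2=R_2^2+\alpha g_{11}\Lambda/k_1$, and

$$\nu_1=\frac{\pi\alpha\beta g_{12}\Lambda^2}{2k_1},\qquad \frac{\nu_2}{\pi}=\frac{\beta\Lambda^2}{2}+\beta\Lambda R_1^2+\frac{k_2R_1^4}{2g_{22}}.$$

The second inequality in (2) is exactly the condition $R_1>0$. Define $\Omega_0=w_0/\sqrt N$, with

$$w_0=\frac1{m_1\nu_1}\int\frac{\rho_1}{r^2}=\frac{2\pi}{m_1\nu_1}\Big[\frac{k_1R_3^2}{g_{11}}\ln\frac{R_3}{R_2}-\alpha R_1^2\ln\frac{R_2}{R_1}\Big]. \tag{5}$$

**Theorem 1.** *Assume (2). Let $n\ge0$ be an integer and $J$ a compact subset of $(n-\frac12,n+\frac12)$. For all sufficiently large $N$ and all $\Omega$ with $\Omega/\Omega_0\in J$, the ground state is a solitary $\langle n,0\rangle$ vortex.*

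The main difficulty is to exclude splitting in the regions where a species is exponentially dilute. We do this by showing that the densities are monotone across the edges of the clouds.

**Proof.** Let $\Phi_j=f_je^{i\kappa_j\phi}$ minimize $\mathcal E$ in the class $(\kappa_1,\kappa_2)=(n,0)$. The profiles do not depend on $w$. They satisfy $h_jf_j=0$, where

$$h_j=\frac{-\partial_r^2-r^{-1}\partial_r+\kappa_j^2r^{-2}}{2m_jN}+U_j,\qquad U_j=k_jr^2+\sum_kg_{jk}f_k^2-\mu_j^N .$$

Since $f_j>0$, the operator $h_j$ is nonnegative.

*Step 1: $f_j^2\to\rho_j$ locally uniformly.* A fixed trial state shows that $\mu_j^N$ and $\int r^2f_j^2$ are bounded. The maximum principle gives $g_{jj}f_j^2\le\mu_j^N$. Let $\tilde\rho_j$ solve Eq. (3) with $\mu_j=\lim\mu_j^N$. This solution is unique and continuous because $\Gamma<1$.

We use a standard scalar comparison. Suppose $f>0$ solves $\varepsilon\nabla^2f=(gf^2-A)f$ in a disk $|\mathbf x|<\delta$, with $A_-\le A\le A_+$. Then, as $\varepsilon\to0$,

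$$(A_-)_+-o(1)\le gf^2\le(A_+)_++o(1)\qquad\text{for }|\mathbf x|<\delta/2.$$

The upper bound follows from the supersolution $\sqrt{(A_+)_+/g}+C\sqrt\varepsilon/(\delta^2-|\mathbf x|^2)$. The lower bound follows by using increasing multiples of the first Dirichlet eigenfunction of a disk of radius $\delta/2$ as subsolutions.

Let $\Delta_j^\pm(\mathbf x)$ be the upper limit of $[\pm(f_j^2-\tilde\rho_j)(\mathbf y)]_+$ as $N\to\infty$ and $\mathbf y\to\mathbf x$. For $\mathbf x\ne0$, the comparison on small disks gives

$$g_{jj}\Delta_j^\pm\le g_{12}\Delta_{3-j}^\mp .$$

Since $\Gamma<1$, all four quantities vanish. The bounds above then give $\int\tilde\rho_j=\nu_j$, so $\tilde\rho_j=\rho_j$. The four inequalities also hold at the origin: the centrifugal term only helps the upper bound on $f_1$, and $\Delta_1^-(0)=0$ because $\rho_1(0)=0$. This proves the convergence.

Let $S_j$ be the support of $\rho_j$. By Eq. (4), the limit of $U_j$ is strictly positive outside $S_j$. For every $\delta>0$ and large $N$, therefore,

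$$U_j\ge c_\delta(1+r^2)\quad\text{at distance at least }\delta\text{ from }S_j. \tag{6}$$

In these regions $f_j$ is exponentially small in $\sqrt N$, and $rf_j'$ is increasing. Hence $f_1'>0$ in the part inside the hole, and $f_j'<0$ in the part beyond the outer edge of $S_j$.

Also, $|f_j'/f_j|\le C\sqrt N$ on compact subintervals of $(0,\infty)$. Otherwise the Riccati equation for $f_j'/f_j$ would make it blow up within a distance $O(N^{-1/2})$.

*Step 2: monotonicity at the edges.* We show that, in fixed neighborhoods of the three radii, $f_1'\ge0$ near $R_1$, $f_2'\le0$ near $R_2$, and $f_1'\le0$ near $R_3$.

Since $\alpha,\beta>0$, we can choose numbers $y_1,y_2$ with

$$k_1/g_{11}<y_1<k_2/g_{12},\qquad k_1/g_{12}<y_2<k_2/g_{22}.$$

Let $\chi(r)$ rise smoothly from 0 to 1 within a compact subinterval of $(R_1,R_2)$. Define

$$P_1=f_1'+\frac{r\chi y_1}{\rho_1}f_1,\qquad P_2=f_2'+\frac{r(1-\chi)y_2}{\rho_2}f_2,$$

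where a quotient is zero if its numerator is. Differentiating $h_jf_j=0$ and using Step 1 gives

$$h_jP_j+2f_j\sum_kg_{jk}f_kP_k=2rf_j\big[g_{j1}\chi y_1+g_{j2}(1-\chi)y_2-k_j+o(1)\big], \tag{7}$$

uniformly on compact subintervals of $(0,R_3)$. The right-hand side is positive for $j=1$ and negative for $j=2$.

Apply the mean value theorem to $\ln f_2$ on a short fixed interval inside $(0,R_1)$. It yields a point $r_-$ where $f_2'/f_2$ is as close as we wish to $-rk_2/(g_{22}\rho_2)$. Likewise, there is a point $r_+$ in a fixed interval inside $(R_2,R_3)$ where $f_1'/f_1$ is close to $-rk_1/(g_{11}\rho_1)$. With the signs found in Step 1, this gives $P_1>0>P_2$ at both points.

Test Eqs. (7) on $[r_-,r_+]$ with $\zeta_1=\min(P_1,0)$ and $\zeta_2=\max(P_2,0)$, which vanish at the endpoints. We have $h_j\ge0$, $\zeta_1P_2\ge\zeta_1\zeta_2$, and $\zeta_2P_1\ge\zeta_1\zeta_2$. Adding the two equations therefore gives

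$$\int\sum_{jk}g_{jk}f_jf_k\zeta_j\zeta_k\le0 .$$

The matrix $(g_{jk})$ is positive definite, so $\zeta_1=\zeta_2=0$. This proves the claims at $R_1$ and $R_2$.

On $[r_+,R_3+1]$, the function $f_2$ is exponentially small, and so

$$(h_1+2g_{11}f_1^2)f_1'=-2rf_1[k_1+o(1)]<0 .$$

Since $f_1'<0$ at both endpoints, testing with $\max(f_1',0)$ proves the claim at $R_3$.

*Step 3: reduction to one species.* Expanding about $\Phi$, as in Refs. [8,9], gives the exact identity

$$\mathcal E[u]-\mathcal E[\Phi]=\sum_j\frac{Q_j(u_j)}{2m_j}+\frac N2\sum_{jk}g_{jk}\int(|u_j|^2-f_j^2)(|u_k|^2-f_k^2),$$

$$Q_j(u)=\int\big[|\nabla u|^2+2m_jNU_j|u|^2-2m_jw\,\bar u(L-\kappa_j)u\big].$$

The function $\Phi_j$ lies in the kernel of the form $Q_j$. We now drop the species index. Because $\Gamma<1$, it suffices to prove, for each species, any fixed $c>0$, and large $N$, that

$$Q(u)+cN\int(|u|^2-f^2)^2>0 \tag{8}$$

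whenever $\|u\|^2=\nu$ and $u$ is not a multiple of $\Phi$.

Suppose that (8) fails along a sequence with $N\to\infty$ and $w$ convergent. After a change of phase, write

$$u=\lambda\Phi+\tau\psi,\qquad\psi\perp\Phi,\quad\|\psi\|=1,\quad\lambda\ge0,\quad\tau>0,\quad\lambda^2\nu+\tau^2=\nu .$$

Then $Q(\psi)=Q(u)/\tau^2\le0$.

*Step 4: $\psi$ stays in the bulk.* Take a smooth radial partition $\chi_0^2+\chi_1^2=1$, with $\chi_1=1$ within a small distance $\delta$ of $S$ and $\chi_1=0$ beyond $2\delta$. Then

$$Q(\psi)=Q(\chi_0\psi)+Q(\chi_1\psi)-\int(|\nabla\chi_0|^2+|\nabla\chi_1|^2)|\psi|^2. \tag{9}$$

Equation (6) and the bound $|2mw\bar uLu|\le|\nabla u|^2+m^2w^2r^2|u|^2$ give $Q(\chi_0\psi)\ge c_\delta N\|\chi_0\psi\|^2$. With $v=\chi_1\psi/\Phi$ and $B=\kappa/r-mwr$, integration by parts gives

$$Q(\chi_1\psi)=\int f^2\big[|\partial_rv|^2+|(r^{-1}\partial_\phi+iB)v|^2-B^2|v|^2\big]. \tag{10}$$

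For both species, $B$ is bounded on the support of $\chi_1$. It follows that $Q(\psi)\ge-C$ and that $\|\chi_0\psi\|\to0$ for every $\delta$.

Now fix $\delta$. The last term in Eq. (9) tends to zero, by the preceding statement with $\delta/2$. Hence $\limsup Q(\chi_1\psi)\le0$ and $\int f^2(|\nabla v|^2+|v|^2)\le C$.

Let $r$ be close to an edge of $S$. By Step 2, $f\ge f(r)$ on an interval of fixed length that starts at $r$ and points into the bulk. The one-dimensional Sobolev inequality on this interval gives

$$f(r)^2\int_0^{2\pi}|v(r,\phi)|^2\,d\phi\le C .$$

A layer of width $\sigma$ around an edge thus contributes only $O(\sigma)$ to $\|\psi\|^2$, uniformly in $N$.

By Rellich's theorem, $v$ converges in the interior of $S$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. We have just shown that no norm is lost at the edges or outside. The limit, again called $v$, therefore obeys

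$$\int\rho|v|^2=1,\qquad\int\rho v=0,\qquad Q_\infty(v)\le0, \tag{11}$$

where $Q_\infty$ is the right-hand side of Eq. (10) with $\rho$ in place of $f^2$. In particular, $v$ is not constant.

*Step 5: the contradiction.* Since $Q(\psi)\ge-C$, the failure of (8) implies $(|u|^2-f^2)/\tau\to0$ in $L^2$. In the limit,

$$-\tau/\nu+2\lambda\operatorname{Re}v+\tau|v|^2=0\quad\text{in }S .$$

If the limit of $\tau$ is zero, then $\lambda=1$ and $v$ is purely imaginary. It carries no current, so $Q_\infty(v)=\int\rho|\nabla v|^2>0$, contrary to (11).

Otherwise $V=\lambda+\tau v$ has modulus one, and $Q_\infty(V)=\tau^2Q_\infty(v)\le0$. A unimodular $H^1$ function on a disk has an $H^1$ phase [10]. Thus $V=e^{i(l\phi+\vartheta)}$, with $\vartheta$ single valued and $l$ an integer, and $l=0$ for species 2. Substitution gives

$$Q_\infty(V)=\int\rho|\nabla\vartheta|^2+m_1\nu_1w_0\,l\big[l+2(n-w/w_0)\big].$$

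Because $|n-w/w_0|<1/2$, this is positive unless $V$ is constant. This again contradicts (11). ∎

### B. Empty cores at weak coupling

To obtain empty cores, we fix $\Omega>0$, replace $g_{jk}$ by $\eta g_{jk}$, and set $\omega_j^2=\Omega^2+2\eta\Omega\delta_j$ with $\delta_j>0$ and $\eta$ small. Scaling all the couplings is equivalent to scaling both atom numbers, so this does not require changing the scattering lengths.

With $\Psi_j=\sqrt{N_j}u_j$, we have $E=\Omega(N_1+N_2)+K+\eta F$, where

$$F=\sum_jN_j\delta_jm_j\Omega\int r^2|u_j|^2+\frac12\sum_{jk}g_{jk}N_jN_k\int|u_j|^2|u_k|^2$$

and $K\ge0$ is the Landau-level excitation energy. The form $K$ vanishes exactly on the lowest Landau level (LLL), where

$$u_1=\sqrt{m_1\Omega/\pi}\;a\big(\sqrt{m_1\Omega}\,re^{i\phi}\big)\,e^{-m_1\Omega r^2/2}$$

with $a$ entire, and similarly for $u_2$ with $m_2$ and an entire function $b$.

Write $a=\sum a_le_l$ and $b=\sum b_le_l$ in the orthonormal basis $e_l=z^l/\sqrt{l!}$, with $\|a\|=\|b\|=1$. Put $t=m_1/(m_1+m_2)$, $s=1-t$, and

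$$M(a)=\sum_ll|a_l|^2,\qquad I(a)=\|a(z/\sqrt2)^2\|^2,\qquad X(a,b)=\|a(\sqrt tz)\,b(\sqrt sz)\|^2 .$$

Up to an additive constant and a positive factor, $F$ restricted to the LLL is

$$W=I(b)+\xi_2M(b)+\gamma I(a)+\xi_1M(a)+\lambda X(a,b), \tag{12}$$

where now

$$\xi_j=\frac{4\pi\delta_jN_j}{g_{22}m_2\Omega N_2^2},\qquad\gamma=\frac{g_{11}m_1N_1^2}{g_{22}m_2N_2^2},\qquad\lambda=\frac{4tg_{12}N_1}{g_{22}N_2}.$$

For given integers $p,q\ge0$, let $d_a^2=1-|a_p|^2$ and $d_b^2=1-|b_q|^2$. The next lemma shows that higher Landau levels cannot split a vortex that is a nondegenerate minimizer of $W$.

**Lemma.** *Suppose that, for all normalized $a$ and $b$,*

$$W(a,b)-W(e_p,e_q)\ge c\,(d_a^2+d_b^2). \tag{13}$$

*Then for all small $\eta$ the ground state is a solitary $\langle p,q\rangle$ vortex. Conversely, if an axisymmetric $\langle p,q\rangle$ state is a ground state along a sequence $\eta\to0$, then $(e_p,e_q)$ minimizes $W$.*

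**Proof.** Minimizers of $K/\eta+F$ are bounded in $\Sigma$ and have $K\to0$. By compactness and lower semicontinuity, they converge in $L^2\cap L^4$ to minimizers of $F$ in the LLL. This proves the converse.

Assume (13). Let $u^\eta$ be a ground state and $\Phi^\eta$ a minimizer in the class $\langle p,q\rangle$. Choose phases so that $\langle\Phi_j^\eta|u_j^\eta\rangle\ge0$ and both states converge to the LLL state $\Phi^0$ given by $(e_p,e_q)$. Testing the equations for $\Phi^\eta$ with $\Phi^0_j$ removes $K$. It shows that the Lagrange multipliers $\mu_j^\eta$ converge to those of $\Phi^0$ in the LLL.

Let $H_\eta$ be the quadratic term in the Taylor expansion of $F-\sum_j\mu_j^\eta\|u_j\|^2$ at $\Phi^\eta$. For $h=u^\eta-\Phi^\eta$, minimality gives

$$K(h)/\eta+H_\eta(h)\le C\|h\|_4^3 .$$

Suppose $h\neq0$ along a sequence $\eta\to0$. Then $h/(\|h\|_2+\|h\|_4)$ is bounded in $\Sigma$. It converges in $L^2\cap L^4$ to a nonzero LLL state $y$ with $H_0(y)\le0$. Moreover, $y_j\perp\Phi_j^0$, because $\langle\Phi_j^\eta|h_j\rangle=-\|h_j\|^2/2$.

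On the other hand, applying (13) to $\sqrt{1-\varepsilon^2\|y_j\|^2}\,\Phi_j^0+\varepsilon y_j$ and letting $\varepsilon\to0$ gives $H_0(y)>0$. Hence $h=0$ for small $\eta$. ∎

We need two elementary facts about $I$. First, averaging the density over angles lowers $I$, so

$$I(a)\ge|a_p|^4I(e_p)\ge I(e_p)-2d_a^2 . \tag{14}$$

Second, $I(b)=\sum_k2^{-k}\big|\sum_l\binom kl^{1/2}b_lb_{k-l}\big|^2$. Expanding as in Ref. [11], with $b_q>0$, shows that $I+\xi M$ exceeds its value at $e_q$ by

$$\sum_{l\ne q}\big[4I_{ql}-2I_{qq}+\xi(l-q)\big]|b_l|^2+4^{1-q}\sum_{k=1}^q\sqrt{\tbinom{2q}{q}\tbinom{2q}{q+k}}\operatorname{Re}(b_{q-k}b_{q+k})+O(d_b^3), \tag{15}$$

where $I_{ql}=2^{-q-l}\binom{q+l}{q}$.

**Theorem 2.** *Fix the masses, the couplings, and an integer $n\ge1$. In each case below, for all sufficiently small $N_1/N_2$, there is a nonempty open set of $(\delta_1,\delta_2)$ for which the ground state at small $\eta$ is the stated solitary vortex:*

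*(a) $\langle n,0\rangle$, if $\Gamma>0$;*

*(b) $\langle n,1\rangle$, if $\Gamma>0$ and either $2m_1<m_2$ or $n$ exceeds a bound depending only on $m_1/m_2$;*

*(c) $\langle n,1\rangle$, if $-1<\Gamma<0$ and $n<m_1/m_2$.*

**Proof.** Let $q\in\{0,1\}$ be the second winding number. We first choose $\xi_2$ so that

$$I(b)+\xi_2M(b)\ge I(e_q)+\xi_2q+c\,d_b^2 . \tag{16}$$

For $q=0$, any $\xi_2>2$ works, by Eq. (14).

For $q=1$ we use Theorem 1.6 of Schwinte [12]: there is $\xi_*\in[5/32,1/2)$ such that, for $\xi_*<\xi<1/2$, the function $e_1$ is the unique normalized minimizer of $I+\xi M$ up to a phase. In this range the quadratic form in (15) is also coercive [11]. Its $(b_0,b_2)$ block has positive diagonal entries and determinant $\xi(\frac12-\xi)$. Its other coefficients, $(l+1)2^{1-l}-1+\xi(l-1)$ for $l\ge3$, are positive and tend to infinity. Sets with bounded $M$ are compact, so (16) follows.

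Next, $X(a,e_q)=\sum_lv_l|a_l|^2$, with $v_l=\binom{l+q}{q}t^ls^q$. We seek $\theta>0$ such that $\theta l+\operatorname{sgn}(\Gamma)v_l$ has its unique minimum at $l=n$.

(a) The sequence $t^l$ is strictly convex and decreasing. Any $\theta\in(v_n-v_{n+1},\,v_{n-1}-v_n)$ works.

(b) For $q=1$,
$$v_{l+1}-2v_l+v_{l-1}=s^4t^{l-1}(l-2m_1/m_2).$$
If $2m_1<m_2$, the argument of (a) applies. In general, for large $n$, the same choice of $\theta$ makes $n$ the minimizer within the convex tail. Since $\theta n+v_n\to0$ as $n\to\infty$, this minimum also lies below the finitely many earlier values.

(c) The increments $v_l-v_{l-1}=s^3t^{l-1}(m_1/m_2-l)$ are positive and strictly decreasing for $l<m_1/m_2$, and nonpositive afterward. Take $\theta$ between $\max(v_{n+1}-v_n,0)$ and $v_n-v_{n-1}$.

Set $\xi_1=|\lambda|\theta$. The form $X(e_n,b)$ is diagonal and bounded, so it differs from $v_n$ by $O(d_b^2)$. The remaining part of $X$ is proportional to the overlap of the two density deviations. It is $O(d_ad_b)$, because the $L^2$ norm controls the supremum norm in the LLL. Together with Eqs. (14) and (16), this gives

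$$W-W(e_n,e_q)\ge c\,d_b^2+(c|\lambda|-2\gamma)d_a^2-C|\lambda|(d_b^2+d_ad_b).$$

Since $\lambda\propto N_1/N_2$ and $\gamma\propto(N_1/N_2)^2$, inequality (13) holds for small $N_1/N_2$. The Lemma completes the proof. ∎

The mass threshold in (c) is sharp in this regime. If $n>m_1/m_2$, then $v_{n-1}>v_n$, so $W(e_{n-1},e_1)<W(e_n,e_1)$ for small $N_1/N_2$ and every $\xi_1>0$.

### C. Multiple quantization in both species

The state $e_2$ is unstable for a single species in the LLL [11], so it cannot serve as the host in the preceding argument. It can, however, be stabilized by strong repulsion from a much lighter species.

**Theorem 3.** *(a) There is $p_0$ with the following property. For every $p\ge p_0$ and every sufficiently small $m_1/m_2$, depending on $p$, there are repulsive couplings and harmonic traps for which the ground state is a solitary $\langle p,2\rangle$ vortex.*

*(b) If $\Gamma\ge0$ and $p,q\ge3$, then, for any fixed values of the other parameters, no axisymmetric $\langle p,q\rangle$ state is a ground state at small $\eta$.*

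**Proof of (a).** Take $\xi_1=1$, $\xi_2=1/40$, and $\lambda=p^{-5/2}t^{-p}$. It suffices to prove (13) with $\gamma=0$ and $c=1/p$, since Eq. (14) then allows a small $\gamma>0$. The reference energy is

$$W(e_p,e_2)=p+\tfrac{17}{40}+p^{-5/2}\tbinom{p+2}{2}s^2=p+\tfrac{17}{40}+o(1)\qquad(p\to\infty).$$

Suppose the claim is false. Then (13) is violated by states $(a,b)$ along a sequence $p\to\infty$, with $t$ as small as we like for each $p$. We write $C_p$ for constants that depend only on $p$, and take $t\le1/2$ so small that every product $C_p\sqrt t$ below tends to zero. We choose $a_p,b_2\ge0$.

*Step 1: normal ordering.* For polynomials $F$ and $G$, the Leibniz rule and the relation $z^\dagger=\partial$ give the Newman–Shapiro identity [13]

$$\|FG\|^2=\sum_j\|\bar F^{(j)}(\partial)G\|^2/j!\,,$$

where $\bar F$ has conjugated coefficients. Put $G=b(\sqrt sz)$ and $x_l=t^{(l-p)/2}\bar a_l$. By polynomial approximation and Fatou's lemma,

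$$\lambda X\ge p^{-5/2}\sum_{j,i\ge0}|Y_{ji}|^2,\qquad Y_{ji}=\sum_{k\ge0}\sqrt{\tbinom{j+k}{k}\tbinom{i+k}{k}}\;x_{j+k}\,s^{(i+k)/2}\,b_{i+k}. \tag{17}$$

At $(e_p,e_2)$ equality holds, and only $Y_{p-2,0}$, $Y_{p-1,1}$, and $Y_{p,2}$ are nonzero.

The energy bound gives $M(b)\le C_p$ and $|Y_{ji}|\le C_p$. Hence some index $i\le C_p$ has $|b_i|\ge1/C_p$. For this $i$, descending induction on $j$ in Eq. (17) gives $|x_j|\le C_p$ for all $j<p$. Therefore $\sum_{l<p}|a_l|^2\le C_pt$. With $\sigma^2=\sum_{l>p}|a_l|^2$, we obtain

$$M(a)\ge p+\sigma^2-p\sum_{l<p}|a_l|^2=p+\sigma^2-o(1). \tag{18}$$

Define the polynomial

$$A(z)=\frac{5!}{\sqrt{p!}}\,\partial^{\,p-5}\sum_{l\le p}x_le_l=\sum_{k=0}^5A_kz^k,\qquad A_5=a_p .$$

For $0\le m\le5$ and $i\le p$,

$$p^{-5/2}|Y_{p-5+m,i}|^2=\varpi_m\big|\langle e_i|A^{(m)}(\partial)G\rangle+O(C_p\sqrt t\,\sigma)\big|^2,\qquad\varpi_m=\frac{p^{-5/2}\,p!}{(5!)^2(p-5+m)!}. \tag{19}$$

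The weight $\varpi_m$ is of order $p^{5/2-m}$. It diverges for $m\le2$ and tends to zero for $m\ge3$.

*Step 2: convergence to the vortex.* Equations (17) and (18) give

$$\sigma^2+I(b)+M(b)/40+p^{-5/2}\sum|Y_{ji}|^2\le17/40+o(1). \tag{20}$$

Thus $a_p\ge1/2$ for large $p$, and $b$ converges strongly to some $b_\infty$. Dividing $A$ by the norm of its coefficient vector, we obtain a limit $\hat A\ne0$ of degree at most five. By Eq. (19), the operators $\hat A(\partial)$, $\hat A'(\partial)$, and $\hat A''(\partial)$ all annihilate $b_\infty$.

Consider the minimal polynomial of $\partial$ on $b_\infty$. It divides $\hat A$, $\hat A'$, and $\hat A''$, so a root of multiplicity $k$ is a root of $\hat A$ of multiplicity at least $k+2$. There is therefore only one root, and $k\le3$. Hence

$$b_\infty=e^{\zeta z-|\zeta|^2/2}\,h(z-\bar\zeta)$$

for some $\zeta\in\mathbb C$ and a normalized polynomial $h$ of degree at most two. The density of $b_\infty$ is a translate of that of $h$.

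Let $n_l=|h_l|^2$, so that $n_0+n_1+n_2=1$. The series for $I$ gives

$$I(h)\ge n_0^2+2n_0n_1+n_0n_2+\tfrac12n_1^2-n_1\sqrt{2n_0n_2}+\tfrac32n_1n_2+\tfrac38n_2^2\ge\tfrac38+\tfrac18(n_0+n_1),$$

where the second step uses $\sqrt{2n_0n_2}\le n_0+n_2/2$. The second moment of a density is at least its variance, and $|\langle h|zh\rangle|^2\le3n_1$. Therefore

$$M(b_\infty)\ge M(h)-|\langle h|zh\rangle|^2\ge2-4(n_0+n_1).$$

Adding these bounds gives

$$I(b_\infty)+M(b_\infty)/40\ge17/40+(n_0+n_1)/40 .$$

Comparison with (20) forces $\sigma\to0$ and $h\propto e_2$. Then $M(b_\infty)=2+|\zeta|^2$, which forces $\zeta=0$. Thus $b\to e_2$ and $\hat A=z^5$, and consequently $A\to z^5$.

*Step 3: second order.* Put

$$Z=p^{-5/2}\sum_{j<p-5}|Y_{j2}|^2,\qquad D^2=\sigma^2+d_b^2+Z+\sum_{k\le4}|A_k|^2 .$$

For $j<p$ we have $Y_{j2}=sb_2x_j+O(C_pd_b)$. This gives $|x_j|\le C_pD$ for $j<p-5$, and the definition of $A$ gives the same bound for $p-5\le j<p$. Hence $p\sum_{l<p}|a_l|^2=o(D^2)$ and $d_a^2+d_b^2\le2D^2$. In particular, $D>0$.

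For $m=3,4,5$, we keep only the term $i=m-3$ of Eq. (19). Its amplitude is a fixed multiple of $sa_pb_2$, plus $O(D^2)$. Indeed, every other contribution contains a coefficient $b_l$ with $l\ne2$, multiplied by a quantity of order $D$. Since $\varpi_m\to0$, these three terms differ from their values at $(e_p,e_2)$ by $o(D^2)$.

The violation of (13) now implies

$$\sigma^2+Z+H(b-b_2e_2)+\sum_{m\le2}\sum_{i\le p}\varpi_m\big|\langle e_i|A^{(m)}(\partial)G\rangle+o(D)\big|^2\le o(D^2), \tag{21}$$

where $H$ is the quadratic form in (15) with $q=2$ and $\xi=1/40$.

Because $H\ge M/40-C\|\cdot\|^2$, the quotient $(b-b_2e_2)/D$ converges strongly to some $y\perp e_2$ with $H(y)\le0$. Also, $(A-a_pz^5)/D$ converges to a polynomial $T$ of degree at most four. The divergent weights in (21) impose

$$\partial^5y+T(\partial)e_2=0,\qquad5\partial^4y+T'(\partial)e_2=0,\qquad20\partial^3y+T''(\partial)e_2=0 .$$

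Eliminating $y$ shows that $z^3$ divides both $zT'-5T$ and $zT''-4T'$. Hence $T=T_4z^4$. The last equation then shows that $y\in\operatorname{span}(e_0,e_1,e_3)$, and that $T_4$ is a multiple of $y_3$.

On this span $H$ is positive definite. The coefficient of $|y_0|^2$ is $\frac14-2\xi>0$. The $(y_1,y_3)$ block has diagonal entries $\frac34-\xi$ and $\frac12+\xi$, and determinant $\xi(\frac14-\xi)>0$.

Therefore $y=0$ and $T=0$. Equation (21) then gives $(\sigma^2+Z)/D^2\to0$ as well. All four parts of $D^2$ are thus $o(D^2)$, which is a contradiction.

**Proof of (b).** After exchanging the species if necessary, $t\ge p/(p+q)$. Then $\binom{p+q}{p}t^p\ge1$. Replacing $e_p$ by $\sqrt{1-\varepsilon^2}\,e_p+\varepsilon e_0$ changes $W$ by

$$\varepsilon^2\Big\{-\xi_1p+2\gamma\,4^{-p}\Big[2^{p+1}-\tbinom{2p}{p}\Big]+\lambda s^q\Big[1-\tbinom{p+q}{p}t^p\Big]\Big\}+O(\varepsilon^3).$$

For $p\ge3$ the first two terms in the braces are negative, and the third is nonpositive. Thus $(e_p,e_q)$ does not minimize $W$, and the converse part of the Lemma applies. ∎

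### D. The $^{87}$Rb–$^{41}$K mixture

Figure 1 of Ref. [2] uses $m_2/m_1=0.471$, $\omega_2^2/\omega_1^2=10$, $g_{22}/g_{11}=4$, and $N_1=N_2$. For these ratios, the second inequality in (2) becomes $5.71\,\Gamma^2-2\Gamma-1>0$. Theorem 1 therefore applies for $0.63\le\Gamma<1$. It gives a solitary rubidium vortex of any prescribed winding number in a sufficiently large cloud, at a rotation frequency far below the trap frequencies.

The unmodified scattering lengths give $\Gamma=2.27$ [2], which is covered by Theorem 2. Take potassium as the minority species 1. Since $0.471<1/2$, both $\langle n,0\rangle$ and $\langle n,1\rangle$ occur for every $n\ge1$. An empty-core MQV thus needs no interspecies attraction.

With rubidium as the minority, $m_1/m_2\approx2.12>2$. The $\langle2,1\rangle$ vortex, found at $\Gamma=-0.98$ in Ref. [2], then occurs for every $\Gamma\in(-1,0)$.

## IV. Pseudospin textures

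The limiting profiles also determine the textures. For an axisymmetric $\langle p,q\rangle$ state, the unit pseudospin has azimuth $(q-p)\phi+\text{const}$ and axial component

$$s_z=\frac{|\Psi_1|^2-|\Psi_2|^2}{|\Psi_1|^2+|\Psi_2|^2}.$$

For the states of Theorem 1, Eq. (4) shows that the limiting $s_z$ increases monotonically from $-1$ at $R_1$ to $+1$ at $R_2$. The texture covers the sphere $n$ times, so it is an $n$-quantum annular skyrmion in the sense of Refs. [2,4]. Its equator lies at the scaled radius $[(\alpha R_1^2+\beta R_2^2)/(\alpha+\beta)]^{1/2}$, independently of $n$.

In the weak-coupling limit,

$$|\Psi_1/\Psi_2|^2\propto r^{2(p-q)}e^{(m_2-m_1)\Omega r^2}.$$

For $p>q$ and $m_1\le m_2$, this ratio increases from zero to infinity. The texture is then a $(p-q)$-quantum skyrmion, even when the total density vanishes at its center. For $p>q$ and $m_1>m_2$, the ratio returns to zero at large $r$, and the net covering of the sphere vanishes.

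## V. Conclusion

We have proved that solitary ground-state vortices in harmonically trapped mixtures can carry any number of quanta. Under condition (2), the $n$-quantum vortex occupies the frequency window from $(n-\frac12)\Omega_0$ to $(n+\frac12)\Omega_0$ in the limit of large atom number, with $\Omega_0\propto N^{-1/2}$. This requires neither unequal masses nor rapid rotation. At weak coupling, the families $\langle n,1\rangle$ and $\langle p,2\rangle$ provide empty-core ground states with unbounded winding number.

The results hold within zero-temperature mean-field theory. They are asymptotic, and the proofs give no numerical thresholds for $N$, $\eta$, $N_1/N_2$, or $p_0$. Our construction of the $\langle p,2\rangle$ states uses extreme mass and coupling ratios, so it establishes their existence but not their experimental accessibility. Two extensions of Theorem 1 remain open: to immiscible mixtures at a fixed population ratio, and to a quantitative range of winding numbers growing with $N$.
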